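\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\su}{\underline{s}}
\newcommand{\ntn}{\lfloor nt\rfloor}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
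\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Sequential linear spectral statistics under sharp moment and smoothness conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\B_{n,t}=n^{-1}\sum_{j\le nt}\T_n^{1/2}\x_j\x_j^\star\T_n^{1/2}$, where the $p$-dimensional vectors $\x_j$ have independent standardized entries, $\T_n$ is bounded and $p/n\to y\in(0,\infty)$. We show that the process $\tr f(\B_{n,t})$, centered by the Mar\v{c}enko--Pastur law, has a Gaussian limit in $\ell^\infty([0,1])$ under a Lindeberg condition on fourth moments, provided that the $L^1$-modulus of continuity of $f'$ satisfies Dini's condition. This replaces twelve moments, Gaussian kurtosis, analytic $f$ and $t\ge t_0>0$ in a theorem of D\"ornemann and Dette. The Lindeberg condition is necessary. If the Dini integral of a concave modulus diverges, the result fails for that modulus, even for Gaussian data with $\T_n=\I$. For general $\T_n$ it also fails in every H\"older class of order less than one. The proof yields a bound of order $(\log n)/p$ for the Kolmogorov distance to the Mar\v{c}enko--Pastur law, which requires four moments and no assumption on $\T_n$. As an application we obtain a test for monitoring sphericity without a trimming parameter.
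\end{abstract}

\noindent Keywords: linear spectral statistic, sequential process, Dini condition, method of characteristics, rate of convergence, sphericity test.

\noindent AMS subject classification: Primary 60B20, 60F17; Secondary 62H15

\section{Introduction}

Many tests for a high-dimensional covariance matrix are built on linear spectral statistics $\tr f(\B_n)$ of the sample covariance matrix $\B_n$. Their asymptotic normality was established by \cite{BS04} for analytic $f$ and entries with Gaussian fourth moment, and \cite{PZ} allowed other fourth moments. For identity covariance, analyticity was relaxed to $f\in C^4$ by \cite{BWZ} and, with centering at the expectation, to $f\in H^s$, $s>3/2$, by \cite{Sh}. For a general covariance, \cite{NY} need $f\in C^3$ for the fluctuations and $f\in C^{18}$ for the Mar\v{c}enko--Pastur centering used in statistics. Rougher functions have been treated for Wigner matrices under much stronger assumptions on the entries \citep{SW,LS}.

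Change point analysis \citep[see, for example,][]{Aue} leads to the whole family
\begin{equation}\label{B}
\B_{n,t}=\frac1n\sum_{j=1}^{\ntn}\T_n^{1/2}\x_j\x_j^\star\T_n^{1/2},\qquad 0\le t\le1 .
\end{equation}
Joint limits for finitely many overlapping matrices with identity covariance were found by \cite{DP}, following the work of \cite{Bo} on Wigner matrices. \cite{DD} proved the weak convergence of the centered process $\tr f(\B_{n,t})$. Their Theorem 2.1 assumes twelve bounded moments, a Gaussian fourth moment, analytic $f$ and $t\ge t_0>0$. Later functional limit theorems concern likelihood ratio statistics \citep{DD24}, spiked eigenvalues \citep{DPaul} and analytic statistics of Fisher matrices under $4+\delta$ moments \citep{Bao}.

In this paper we remove all four restrictions from the theorem of \cite{DD}, and we show that the resulting conditions on the moments and on $f$ are sharp. The admissible functions include those in $C^{1+\eps}$ or $H^{1+\eps}$, as well as $|x-a|^\alpha$ for every $\alpha>0$. To our knowledge this is new even for $t=1$.

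One ingredient is a bound of order $(\log n)/p$ for the Kolmogorov distance between the spectral distribution of $\B_{n,t}$ and its deterministic approximation. \cite{GT} obtained such a rate, with a higher power of the logarithm, for $\T_n=\I$ and sub-exponential entries. \cite{GNT} proved a local semicircle law under four moments. The local laws of \cite{FMPW} and \cite{MM} allow dependent coordinates and also control eigenvectors, but they assume a regular spectral domain and concentration of quadratic forms with very high probability. Our bound uses only the variance of quadratic forms.

The method is to interpolate between $\B_{n,t}$ and a complex multiple of $\T_n$, exchanging one observation at a time. This idea goes back to \cite{MP}. Martingales of this kind were used by \cite{CM} at real spectral parameters, and stochastic characteristics with stopping times by \cite{HL} and \cite{vSW}. Our main observation is that the relevant martingales have bounded increments whatever the tails of the data are. Four moments therefore give exponential bounds down to the scale of the eigenvalue spacing, up to a logarithm.

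\section{Weak convergence of the sequential process}\label{sec2}

Let $\x_j=(x_{1j},\ldots,x_{pj})^\top$, $1\le j\le n$, be independent random vectors whose laws may depend on $n\ge2$, and let $\T_n$ be a nonrandom Hermitian nonnegative definite $p\times p$ matrix. We write $F^{\M}$ for the empirical spectral distribution of $\M$ and put $y_n=p/n$, $t_n=\ntn/n$ and $H_n=F^{\T_n}$.

We recall some facts from \citet[Chapters 4 and 6]{BS}. Let $t\ge0$, $y>0$, and let $H$ be a compactly supported distribution on $[0,\infty)$. For $z$ in the upper half-plane $\C^+$ the equation
\begin{equation}\label{MPeq}
z=-\frac1{\su_t(z)}+y\int\frac{\lambda}{1+t\lambda\su_t(z)}\,dH(\lambda)
\end{equation}
has a unique solution $\su_t(z)\in\C^+$. It is the Stieltjes transform of a distribution $\underline F_t$ on $[0,\infty)$ with mean $y\int\lambda\,dH$. With $b_t(z)=-z\su_t(z)$, the function $\int(tb_t(z)\lambda-z)^{-1}dH(\lambda)$ is the Stieltjes transform of a distribution $F_t^{y,H}$, and $yF_t^{y,H}=t\underline F_t$ as measures on $(0,\infty)$. This is the generalized Mar\v{c}enko--Pastur law with ratio $y/t$, dilated by $t$; for $t=0$ it is $\delta_0$. As in \cite{DD}, we study
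\[
X_n(f,t)=\int f\,dG_{n,t},\qquad G_{n,t}=p\big(F^{\B_{n,t}}-F_{t_n}^{y_n,H_n}\big).
\]

For an absolutely continuous $f:\R\to\R$ with $f'\in L^1(\R)$ define
\begin{equation}\label{dini}
\omega_f(u)=\sup_{|h|\le u}\|f'(\cdot+h)-f'\|_{L^1},\qquad
\|f\|_\F=\|f'\|_{L^1}+\int_0^1\frac{\omega_f(u)}u\,du ,
\end{equation}
and let $\F$ be the class of functions with $\|f\|_\F<\infty$. We use the following conditions.
\begin{enumerate}
\item[(a)] For each $n$ the $x_{ij}$ are independent, $\E x_{ij}=0$, $\E|x_{ij}|^2=1$, $\sup_{i,j,n}\E|x_{ij}|^4<\infty$, and
\begin{equation}\label{lind}
\frac1{n^2}\sum_{i,j}\E\big[|x_{ij}|^4I\{|x_{ij}|>\eps\sqrt n\}\big]\to0\quad\text{for every }\eps>0 .
\end{equation}
Either the $x_{ij}$ and $\T_n$ are real, and we put $\varsigma=2$, or $\E x_{ij}^2=0$ for all $i,j$, and we put $\varsigma=1$.
\item[(b)] $y_n\to y\in(0,\infty)$, $\sup_n\|\T_n\|<\infty$ and $H_n\to H$ weakly.
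\item[(c)] Let $\kappa_{ij}=\E|x_{ij}|^4-1-\varsigma$. For every $t\in[0,1]$ there is a compactly supported finite signed measure $\Gamma_t$ on $[0,\infty)^2$ such that, for all continuous $\varphi_1,\varphi_2$,
\[
\frac1{n^2}\sum_{j=1}^{\ntn}\sum_{i=1}^p\kappa_{ij}\,\varphi_1(\T_n)_{ii}\,\varphi_2(\T_n)_{ii}\to\Gamma_t(\varphi_1,\varphi_2):=\int\varphi_1\otimes\varphi_2\,d\Gamma_t .
\]
\end{enumerate}
To describe the limit, put $r_{z,t}(\lambda)=\lambda\su_t(z)/(1+t\lambda\su_t(z))$ and $r_{\bar z,t}=\overline{r_{z,t}}$ for $z\in\C^+$, and
\begin{align*}
\mu_t(z)&=\frac{\varsigma-1}2\log\Big(1-ty\int r_{z,t}^2\,dH\Big)-\frac12\Gamma_t(r_{z,t},r_{z,t}),\\
\sigma_{t,t'}(z,z')&=-\varsigma\log\Big(1-(t\wedge t')y\int r_{z,t}r_{z',t'}\,dH\Big)+\Gamma_{t\wedge t'}(r_{z,t},r_{z',t'}).
\end{align*}
Throughout, $\log$ and $\arg$ denote principal values. Lemma \ref{det} below shows that $ty\int|r_{z,t}|^2dH<1$.

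\begin{theorem}\label{main}
Assume (a)--(c). Then, for all $f_1,\ldots,f_m\in\F$,
\[
\big(X_n(f_1,t),\ldots,X_n(f_m,t)\big)_{t\in[0,1]}\rightsquigarrow\big(X(f_1,t),\ldots,X(f_m,t)\big)_{t\in[0,1]}\quad\text{in }(\ell^\infty([0,1]))^m .
\]
The limit is a Gaussian process with continuous paths. With $z=x+i\eta$ and $z'=x'+i\eta$,
\begin{align*}
\E X(f,t)&=\lim_{\eta\downarrow0}\frac1\pi\int f'(x)\im\mu_t(z)\,dx,\\
\cov\big(X(f_1,t),X(f_2,t')\big)&=\lim_{\eta\downarrow0}\frac1{2\pi^2}\iint f_1'(x)f_2'(x')\re\big[\sigma_{t,t'}(z,\overline{z'})-\sigma_{t,t'}(z,z')\big]dx\,dx' .
\end{align*}
Moreover, there is a constant $C$ such that, for all $n$ and all $f\in\F$,
\begin{equation}\label{maxf}
\E\sup_{t\in[0,1]}|X_n(f,t)|\le C\|f\|_\F .
\end{equation}
\end{theorem}

Only the behaviour of $f$ near the spectrum matters.

\begin{corollary}\label{local}
Assume (a)--(c) and let $t_0\in[0,1]$. Suppose that each of $f_1,\ldots,f_m$ agrees with an element of $\F$ on an open set containing
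\begin{equation}\label{interval}
\Big[\liminf_n\lambda_{\min}(\T_n)(\sqrt{t_0}-\sqrt y)_+^2,\ \limsup_n\lambda_{\max}(\T_n)(1+\sqrt y)^2\Big].
\end{equation}
Then the convergence in Theorem \ref{main} holds in $(\ell^\infty([t_0,1]))^m$, with the limit given by these elements.
\end{corollary}

\begin{remark}\leavevmode
\begin{itemize}
\item[(1)] Corollary \ref{local} contains Theorem 2.1 of \cite{DD}, where $\Gamma_t=0$. (As in \cite{BS04}, the real case is understood to have real $\T_n$.) It applies to functions that are locally in $C^{1+\eps}$, $H^{1+\eps}$ or $W^{1+\eps,1}$, to convex functions on $\R$, and to $|x-a|^\alpha$ with $\alpha>0$. For example, $f(x)=\sqrt{|x|}$ is allowed on all of $[0,1]$, even if the spectrum has a hard edge at time $t=y$.
\item[(2)] Condition (c) only serves to identify the limit; compare \cite{PZ} and \cite{NY}. The signed measures on its left-hand side have total variation increments $O(|t-t'|+1/n)$. Hence, under (a) and (b), every subsequence has a further subsequence satisfying (c). If $\T_n$ is diagonal and $\kappa_{ij}=\kappa$, then (c) holds with $\Gamma_t(\varphi_1,\varphi_2)=\kappa ty\int\varphi_1\varphi_2\,dH$.
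\item[(3)] For $\T_n=\I$ and $f(x)=x$ we have $X_n(f,1)=n^{-1}\sum_{i,j}(|x_{ij}|^2-1)$. Given the other assumptions, \eqref{lind} is therefore necessary for Corollary \ref{local}, by the Lindeberg--Feller theorem. For entries with one fixed law, it just says that the fourth moment is finite.
\end{itemize}
\end{remark}

The next result shows that the smoothness condition is sharp as well.

\begin{theorem}\label{sharp}
Let the $x_{ij}$ be independent real standard normal variables.
\begin{enumerate}
\item[(1)] Let $p=n$ and $\T_n=\I$. Let $\omega$ be continuous, increasing and concave on $[0,1]$, with $\omega(0)=0$ and $\int_0^1\omega(u)u^{-1}du=\infty$. Then there is an $f$ with $f'\in L^1$ and $\omega_f\le\omega$ on $[0,1]$ for which $\sup_t|X_n(f,t)|$ is not bounded in probability.
\item[(2)] For every $\alpha\in(0,1)$ there are a compactly supported $f\in C^\alpha(\R)$ and diagonal matrices $\T_n$, satisfying (b) with $y=1$ and $H=\delta_1$, for which $X_n(f,1)$ is not bounded in probability.
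\end{enumerate}
\end{theorem}

Thus the functional limit theorem holds for all $f$ with $\omega_f\le\omega$ if and only if $\omega$ satisfies Dini's condition. By part (2), the critical order of smoothness is also equal to one in the H\"older and $H^s$ scales. This part relies on spikes in $\T_n$ and does not exclude the order $1/2$ for $\T_n=\I$. We do not decide whether every Lipschitz function is admissible.

The following bound is used in the proof of Theorem \ref{main}. It does not need independent coordinates. We write $\|\cdot\|_F$ for the Frobenius norm.

\begin{theorem}\label{rigid}
Let $\x_1,\ldots,\x_n\in\C^p$ be independent, and assume that, for all $j$ and all nonrandom complex matrices $\M$,
\begin{equation}\label{Q}
\E\x_j\x_j^\star=\I,\qquad \E|\x_j^\star\M\x_j-\tr\M|^2\le K\|\M\|_F^2 .
\end{equation}
There is a constant $C$, depending only on $K$, such that for all $p\ge1$, $n\ge2$, $\T_n\ge0$ and $L\ge0$,
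\[
\PR\Big(\sup_{t\in[0,1]}\sup_{x\in\R}\big|F^{\B_{n,t}}(x)-F_{t_n}^{y_n,H_n}(x)\big|>C\,\frac{\log n+L}p\Big)\le e^{-L}.
\]
\end{theorem}

Condition \eqref{Q} holds for independent standardized entries with bounded fourth moments. For $\T_n=\I$ the limit in Theorem \ref{main} takes the form familiar from \cite{Bo} and \cite{DP}. The proofs of both corollaries are in Appendix \ref{appB}.

\begin{corollary}\label{white}
Assume (a) and (b) with $\T_n=\I$ and $\kappa_{ij}=\kappa$. For $t,t'\in(0,1]$ put $\varrho=\sqrt{(t\wedge t')/(t\vee t')}$ and
\[
c_m(f,t)=\frac1\pi\int_0^\pi f\big(t+y+2\sqrt{ty}\cos\vartheta\big)\cos(m\vartheta)\,d\vartheta .
\]
Then, for $f,f_1,f_2\in\F$,
\begin{align*}
\E X(f,t)&=(\varsigma-1)\Big\{\frac{f((\sqrt t-\sqrt y)^2)+f((\sqrt t+\sqrt y)^2)}4-\frac{c_0(f,t)}2\Big\}+\kappa c_2(f,t),\\
\cov\big(X(f_1,t),X(f_2,t')\big)&=\varsigma\sum_{m\ge1}m\varrho^mc_m(f_1,t)c_m(f_2,t')+\kappa\varrho\, c_1(f_1,t)c_1(f_2,t').
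\end{align*}
\end{corollary}

\section{Monitoring sphericity from the first observation}

Suppose that we observe $\T_n^{1/2}\x_j$, $1\le j\le n$, under the null hypothesis $\T_n=\sigma^2\I$ with unknown $\sigma^2>0$. To detect a change, \cite{DD} monitor the statistic of \cite{John},
\[
U_{n,t}=\frac{p\tr\B_{n,t}^2}{(\tr\B_{n,t})^2},
\]
over an interval $[t_0,1]$. Convergence on $[0,1]$ allows us to dispense with $t_0$. Define
\[
V_{n,t}=\frac{\ntn^2}{2n}\Big(U_{n,t}-1-\frac p{\ntn}\Big),
\]
with $V_{n,t}=0$ if $\B_{n,t}=0$.

\begin{theorem}\label{john}
Assume (a) in the real case with $\E x_{ij}^4=3+\kappa$, and let $p/n\to y\in(0,\infty)$. Under the null hypothesis,
\[
(V_{n,t})_{t\in[0,1]}\rightsquigarrow\big(W(t^2)+(1+\kappa)t/2\big)_{t\in[0,1]}\quad\text{in }\ell^\infty([0,1]),
\]
where $W$ is a standard Brownian motion.
\end{theorem}

\begin{remark}
Let $\hat\kappa$ be consistent for $\kappa$ under the null hypothesis; see, for instance, \citet[Proposition 1]{DD24}. Reject if $\sup_t\{V_{n,t}-(1+\hat\kappa)t/2\}$ exceeds the $(1-\alpha/2)$-quantile of the standard normal law. By the reflection principle this test has asymptotic level $\alpha$.
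\end{remark}

\section{Proof of Theorem \ref{main}}

\subsection{Outline of the proof}

By rescaling we may assume $\|\T_n\|\le1$. Since $X_n=0$ if $\T_n=0$, we also assume $\T_n\neq0$. We write $a\lesssim b$ for $a\le Cb$, $\|\cdot\|_q$ for the norm of $L^q(\PR)$, and $\E_j$ for the conditional expectation given $\x_1,\ldots,\x_j$.

Let $P_\eta(x)=\eta/(\pi(x^2+\eta^2))$ be the Poisson kernel. For $z=x+i\eta\in\C^+$ put $\phi_z(\lambda)=\arg(\lambda-z)$, so that $\phi_z'=\pi P_\eta(\cdot-x)$. Our basic process is
\begin{equation}\label{Z}
Z_n(z,t)=X_n(\phi_z,t)=-\pi(P_\eta*G_{n,t})(x).
\end{equation}

\begin{theorem}\label{thmZ}
Assume (a)--(c), and let all spectral parameters satisfy $0<\im z\le1$.
\begin{enumerate}
\item[(1)] $\E\sup_{t\in[0,1]}|Z_n(z,t)|\le C\log(e/\im z)$, where $C$ does not depend on $n$ or $z$.
\item[(2)] Jointly for finitely many $z$, the processes $Z_n(z,\cdot)$ converge weakly in $\ell^\infty([0,1])$ to continuous, jointly Gaussian processes $Z(z,\cdot)$ with
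\[
\E Z(z,t)=\im\mu_t(z),\qquad\cov\big(Z(z,t),Z(z',t')\big)=\tfrac12\re\big[\sigma_{t,t'}(z,\overline{z'})-\sigma_{t,t'}(z,z')\big].
\]
\end{enumerate}
\end{theorem}

Section \ref{s42} deduces Theorem \ref{main} from this result. Section \ref{s43} contains the key martingale estimate, from which we derive Theorem \ref{rigid} in Section \ref{s44} and Theorem \ref{thmZ} in Section \ref{s45}. We need two lemmas, which are proved in Appendix \ref{appA}.

\begin{lemma}\label{det}
Let $H\neq\delta_0$ be supported in $[0,1]$, and let $t\ge0$, $\eta=\im z>0$ and $b=b_t(z)$.
\begin{enumerate}
\item[(1)] $b^{-1}=1+y\int\lambda(tb\lambda-z)^{-1}dH$, $\im b<0$, and $|b^{\pm1}-1|\le y/\eta$.
\item[(2)] $ty\int|r_{z,t}|^2dH<1$.
\item[(3)] The function $\Phi(t)=y\int\log(\lambda-z)\,dF_t^{y,H}(\lambda)$ satisfies
\[
\Phi(t)=y\int\log(tb\lambda-z)\,dH+t(b-1-\log b),\qquad\Phi'(t)=-\log b,\qquad|\Phi''(t)|\le y/\eta^2 .
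\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lemlind}
Assume (a) and $p\lesssim n$, and let $\chi(w)=|w|^2\wedge|w|^4$. If $\M_j$ is a function of $\x_1,\ldots,\x_{j-1}$ with $\|\M_j\|\le C/n$, then $\sum_{j\le n}\E\chi(\x_j^\star\M_j\x_j-\tr\M_j)\to0$.
\end{lemma}

We also use the following bounds for $w\neq-1$. They follow from Taylor's formula if $|w|\le1/2$ and from $|\arg|\le\pi$ otherwise:
\begin{equation}\label{arg}
\begin{gathered}
|\arg(1+w)|\lesssim|w|\wedge1,\qquad|\arg(1+w)-\im w|\lesssim|w|^2,\\
|\arg(1+w)-\im(w-w^2/2)|\lesssim|w|^2\wedge|w|^3 .
\end{gathered}
\end{equation}
Finally, a real random variable $D$ with $|D|\le C$ satisfies
\begin{equation}\label{expo}
\E e^{\pm D}\le\exp\big(|\E D|+e^C\E D^2\big).
\end{equation}

\subsection{Proof of Theorem \ref{main} using Theorem \ref{thmZ}}\label{s42}

As in \cite{Sh} and \cite{SW}, we decompose the test function by means of the Poisson semigroup. Here the scales are doubly exponential. Let $\eta_l=\exp(1-2^l)$ for $l\ge0$. Put $h_0=f'$ and $h_l=f'-P_{\eta_{l-1}-\eta_l}*f'$ for $l\ge1$. The series $\sum_lP_{\eta_l}*h_l$ telescopes and converges to $f'$ in $L^1$. Integration by parts gives
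\[
X_n(f,t)=-\int f'G_{n,t}\,dx=\frac1\pi\sum_{l\ge0}\int h_l(x)Z_n(x+i\eta_l,t)\,dx .
\]
Hence $\E\sup_t|X_n(f,t)|\lesssim\sum_l2^l\|h_l\|_{L^1}$. Splitting the Poisson integral at $\pm\sqrt{\eta_{l-1}}$, we get
\[
\|h_l\|_{L^1}\le\omega_f(\sqrt{\eta_{l-1}})+2\sqrt{\eta_{l-1}}\,\|f'\|_{L^1},\qquad l\ge1 .
\]
For $l\ge2$ the interval $[\sqrt{\eta_{l-1}},\sqrt{\eta_{l-2}}]$ has measure $2^{l-3}$ with respect to $du/u$. As $\omega_f$ is nondecreasing, \eqref{maxf} follows.

Next, the span $\F_0$ of the functions $\phi_z$, $0<\im z\le1$, is dense in $\F$ for the seminorm $\|\cdot\|_\F$. Indeed, translations preserve this seminorm. They act continuously by dominated convergence, because $\omega_{f(\cdot+v)-f}(u)\le2\omega_f(u\wedge|v|)$. Therefore
\[
f_\eta=\frac1\pi\int f'(x)\phi_{x+i\eta}\,dx,\qquad\text{for which }f_\eta'=P_\eta*f',
\]
lies in the closure of $\F_0$ and tends to $f$ as $\eta\downarrow0$.

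On $\F_0$ the asserted convergence is Theorem \ref{thmZ}(2), with $X$ defined from $Z$ by linearity. The bound \eqref{maxf} passes to the limit, so $f\mapsto X(f,\cdot)$ extends to a continuous linear map from $\F$ to $L^1(\PR;C[0,1])$. The extension is again Gaussian. Since \eqref{maxf} is uniform in $n$, the weak convergence extends from $\F_0$ to $\F$. Finally, $X(f_\eta,t)=\pi^{-1}\int f'(x)Z(x+i\eta,t)\,dx$ converges to $X(f,t)$ in $L^1$ and, being Gaussian, in $L^2$. This gives the mean and the covariance. \qed

\subsection{A martingale along the characteristics}\label{s43}

For a square matrix $\M$ let $\im\M=(\M-\M^\star)/(2i)$. If $-\im\M\ge\eps\I$ with $\eps>0$, then $\G=\M^{-1}$ satisfies $\im\G=\G(-\im\M)\G^\star=\G^\star(-\im\M)\G$. Thus
\begin{equation}\label{ward}
\|\G\|\le1/\eps,\qquad\eps\G\G^\star\le\im\G,\qquad\eps\G^\star\G\le\im\G .
\end{equation}
The eigenvalues of $\M$ lie in the lower half-plane, so $\tr\log\M$ is a smooth function of such $\M$. Differentiating along a segment gives
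\begin{equation}\label{rankone}
\tr\log(\M+\x\x^\star)-\tr\log\M=\log(1+\x^\star\M^{-1}\x).
\end{equation}

In this subsection $\x_1,\ldots,\x_k\in\C^d$ are independent and satisfy \eqref{Q}, and $\W_j=\sum_{i\le j}\x_i\x_i^\star$. Constants depend only on $K$. Let $\A$ be a nonrandom $d\times d$ matrix, and let $b\in\C$ and $\beta,\delta>0$ be such that
\begin{equation}\label{hyp}
b^{-1}=1+\tr(\A+kb\I)^{-1},\qquad0<-\im b\le\beta\le|b|,\qquad-\im(\A+kb\I)\ge(\delta+k\beta)\I .
\end{equation}
Define
\begin{gather*}
\Psi=\tr\log(\A+\W_k)-\tr\log(\A+kb\I)-k(b-1-\log b),\\
\bR_j=b\big(\A+\W_j+(k-j)b\I\big)^{-1},\qquad u_j=\tr\bR_j-(1-b),\\
\theta=\beta/|b|,\qquad\ell_j=k-j+\delta/\beta,\qquad\rho_j=\frac1{\theta\ell_j},\qquad\Lambda=\theta^2\ell_k=\frac{\delta\beta}{|b|^2}.
\end{gather*}
The first condition in \eqref{hyp} says that $u_0=0$.

\begin{proposition}\label{key}
There are constants $C_0\ge8$ and $C$ such that, for $1\le L\le\Lambda/C_0$,
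\[
\PR\Big(|\im\Psi|>L\ \text{ or }\ \max_{j\le k}|u_j|/\rho_j>L\Big)\le C(1+k\beta/\delta)^Ce^{-L/2}.
\]
\end{proposition}

\begin{proof}
Until the end of the proof we only use $\Lambda\ge8L$. It implies $\ell_j\ge8$ and $1/\ell_j\le\rho_j\le\theta/(8L)$.

\medskip\noindent\textbf{Step 1:} \textit{Identities.} For $1\le j\le k$ put
\[
\bS_j=b\big(\A+\W_{j-1}+(k-j)b\I\big)^{-1},\qquad w_j=\tr\bS_j-(1-b),\qquad\eps_j=\x_j^\star\bS_j\x_j-\tr\bS_j .
\]
By \eqref{hyp}, the matrices inverted in $\bR_j$ and $\bS_j$ have imaginary part at most $-\beta\ell_j\I$. Hence $\|\bR_j\|,\|\bS_j\|\le\rho_j$. We have $b+\x_j^\star\bS_j\x_j=1+w_j+\eps_j$, so the resolvent identity and the Sherman--Morrison formula give
\begin{equation}\label{rec}
\bS_j-\bR_{j-1}=\bR_{j-1}\bS_j,\qquad\bR_j=\bS_j-\frac{\bS_j\x_j\x_j^\star\bS_j}{1+w_j+\eps_j}.
\end{equation}
Taking traces,
\[
w_j=u_{j-1}+\tr\bR_{j-1}\bS_j,\qquad u_j=w_j-Y_j,\qquad Y_j=\frac{\x_j^\star\bS_j^2\x_j}{1+w_j+\eps_j}.
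\]
For $\G=\bS_j/b$, \eqref{ward} gives $|\x_j^\star\G^2\x_j|\le\im(1+\x_j^\star\G\x_j)/(\beta\ell_j)$. Also $|b|^2\im\tr(\bR_j/b)=\im(\bar b(1+u_j))\le\beta+|b||u_j|$. Using \eqref{ward} once more, we obtain the deterministic bounds
\begin{equation}\label{detb}
|Y_j|\le\rho_j,\qquad\|\bR_j\|_F^2\le\frac{1+|u_j|/\theta}{\ell_j}.
\end{equation}
Finally, we telescope $\tr\log(\A+\W_j+(k-j)b\I)$. By \eqref{rankone} its increment is $\log(1+\x_j^\star\bS_j\x_j/b)-\tr\log(\I+\bS_j)$. Since $\arg b\in(-\pi,0)$ and $\arg(1+\x_j^\star\bS_j\x_j/b)\in[0,\pi)$, this yields
\begin{equation}\label{tele}
\im\Psi=\sum_{j=1}^kD_j,\qquad D_j=\arg(1+w_j+\eps_j)-\im w_j+\im\tr\big(\bS_j-\log(\I+\bS_j)\big).
\end{equation}

\medskip\noindent\textbf{Step 2:} \textit{One-step estimates.} Let $v_j=u_j/\rho_j$, let $\nu$ be the first $j$ with $|v_j|>L$ (infinite if there is none), and put $\gamma_j=1/\ell_j+L^2\rho_j^2$. Fix $j$ and work on the event $\{\nu\ge j\}$. Write $\bR=\bR_{j-1}$ and $u=u_{j-1}$, and drop the index $j$ from $\bS,w,\eps,Y,\ell,\rho$. Then $|u|\le\theta/8$ and $\bS=\bR(\I-\bR)^{-1}$. By \eqref{detb},
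\[
\|\bR\|_F^2,\ \|\bS\|_F^2\le2/\ell,\qquad|w-u|\le2/\ell,\qquad|w|\le3/8 .
\]
The definition of $Y$ can be written as
\[
(1+w)Y-\tr\bS^2=(\x_j^\star\bS^2\x_j-\tr\bS^2)-\eps Y .
\]
By \eqref{Q} and $|Y|\le\rho$, the right-hand side has conditional second moment $O(\rho^2/\ell)$. Hence $\E_{j-1}|Y-\E_{j-1}Y|^2\lesssim\rho^2/\ell$. As $\E_{j-1}\eps=0$, the Cauchy--Schwarz inequality now gives $|\E_{j-1}\eps Y|\lesssim\rho/\ell$. Taking expectations in the same identity,
\[
\E_{j-1}Y=\frac{\tr\bS^2}{1+w}+O(\rho/\ell).
\]
By \eqref{rec}, both $\tr\bS^2$ and $\tr\bR\bS$ equal $\tr\bR^2+O(\rho/\ell)$. Since $|w-u|\le2\rho$, we obtain
\[
\E_{j-1}u_j=u\Big(1+\frac{\tr\bR^2}{1+u}\Big)+O(\rho/\ell),\qquad\Big|\frac{\tr\bR^2}{1+u}\Big|\le\frac{1+3|u|/\theta}{\ell+1},
\]
where the inequality follows from \eqref{detb}. Multiply by $\theta\ell$ and use $\ell(1+1/(\ell+1))\le\ell+1$. Altogether,
\begin{equation}\label{vstep}
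|\E_{j-1}v_j|\le|v_{j-1}|+C\gamma_j,\qquad|v_j-\E_{j-1}v_j|\le2,\qquad\E_{j-1}|v_j-\E_{j-1}v_j|^2\le C\gamma_j .
\end{equation}
Moreover, \eqref{arg} and \eqref{Q} show that
\begin{equation}\label{Dstep}
|D_j|\le C,\qquad|\E_{j-1}D_j|+\E_{j-1}D_j^2\lesssim|w|^2+\|\bS\|_F^2\lesssim\gamma_j .
\end{equation}

\medskip\noindent\textbf{Step 3:} \textit{Exponential bounds.} Comparison with integrals gives
\[
\Sigma:=\sum_{j=1}^k\gamma_j\le2\log(1+k\beta/\delta)+2L^2/\Lambda .
\]
The function $\Theta(v)=\exp\sqrt{1+|v|^2}$ on $\C=\R^2$ is increasing in $|v|$, its logarithm is $1$-Lipschitz, and its Hessian has norm at most $2\Theta$. Taylor's formula at $\E_{j-1}v_j$ and \eqref{vstep} give $\E_{j-1}\Theta(v_j)\le e^{C\gamma_j}\Theta(v_{j-1})$ on $\{\nu\ge j\}$. Therefore $\E\Theta(v_{\nu\wedge k})\le e^{1+C\Sigma}$. Likewise, \eqref{expo} and \eqref{Dstep} give $\E\exp(\pm\sum_{j\le\nu\wedge k}D_j)\le e^{C\Sigma}$. By Markov's inequality the probability in the proposition is at most $(e+2)e^{C\Sigma-L}$. It remains to choose $C_0\ge\max(8,4C)$.
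\end{proof}

We now relate this setting to \eqref{B}. Fix $z\in\C^+$ and $k=\ntn$. Let $\tau_1,\ldots,\tau_d$ be the positive eigenvalues of $\T_n$. Project the $\x_j$ onto the range of $\T_n$, which preserves \eqref{Q}, and use an eigenbasis of this range. Put $\A=-nz\diag(\tau_i^{-1})$, and let $b=b_{k/n}(z)$ be computed from $(y_n,H_n)$. Then $-\im\A\ge n(\im z)\I$, and the first condition in \eqref{hyp} is Lemma \ref{det}(1).

The quantity $\im\tr\log\M$ is unchanged if $\M$ is replaced by $\mathbf P\M\mathbf P$ with $\mathbf P$ positive definite. Indeed, it is continuous along the segment from $\I$ to $\mathbf P$, and the argument of the determinant stays constant. We take $\mathbf P=\diag(\tau_i/n)^{1/2}$ and use Lemma \ref{det}(3). The contributions of the kernel of $\T_n$ cancel, and we find
\begin{equation}\label{ident}
Z_n(z,t)=\im\Psi .
\end{equation}
Extended by zero to $\C^p$, the matrices $\bR_j$ become
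\begin{equation}\label{Rp}
\bR_j=\frac bn\T_n^{1/2}\Big(\B_{n,j/n}+\frac{k-j}nb\T_n-z\I\Big)^{-1}\T_n^{1/2},
\end{equation}
and similarly for $\bS_j$.

\subsection{Proof of Theorem \ref{rigid}}\label{s44}

Constants again depend only on $K$. We claim that, for all $z\in\C^+$, $1\le k\le n$ and $L\ge1$,
\begin{equation}\label{tail}
\PR\big(|Z_n(z,k/n)|>C_1L\big)\le Cn^Ce^{-L/2}.
\end{equation}
Both measures in $G_{n,t}$ have mass at least $p-d$ at zero, so $|Z_n|\le\pi d$. We may therefore assume $C_0L<d$.

We introduce a second spectral parameter. By \cite{MP} and \cite{SB}, if $s_0$ is the Stieltjes transform of a probability measure and $c>0$, then for $\zeta\in\C^+$ the equation $g=s_0(\zeta-c/(1+g))$ has a unique solution in $\C^+$, and this solution is the Stieltjes transform of a probability measure. For $\im a<0$, the function $(a-\zeta)^{-1}$ is the Stieltjes transform of a Cauchy law. After rescaling $\zeta$ by $d$, it follows that
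\[
g(\zeta)=\tr\big(\A+kb(\zeta)\I-\zeta\I\big)^{-1},\qquad b(\zeta)=\frac1{1+g(\zeta)},
\]
defines the Stieltjes transform $g$ of a measure of mass $d$. The same statement applies to $\A+i\eps\I$ for small $\eps>0$. Hence $g$ extends analytically to $\im\zeta>-\eps$, and $b(0)=b$ by uniqueness. The function $\hat g(\zeta)=\tr(\A+\W_k-\zeta\I)^{-1}$ is also the Stieltjes transform of a positive measure, namely a sum of Cauchy laws.

Let $\Psi(\zeta)$ be the quantity $\Psi$ formed with $\A-\zeta\I$ and $b(\zeta)$. Its partial derivative in $b$ vanishes, so $\Psi'=g-\hat g$. Thus
\[
\im\Psi(0)=\im\Psi(i\delta)+\int_0^\delta\re(\hat g-g)(iv)\,dv .
\]
The Stieltjes transform $s$ of any finite positive measure satisfies the inequality of \cite{Pl},
\[
\Big|\int_0^\delta\re s(iv)\,dv-\delta\re s(i\delta)\Big|\le\frac\pi2\,\delta\im s(i\delta).
\]
(For a point mass it reads $\varphi-\sin\varphi\cos\varphi\le\frac\pi2\sin^2\varphi$, $0\le\varphi\le\pi/2$.) Consequently,
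\[
|\im\Psi(0)|\le|\im\Psi(i\delta)|+3\delta|\hat g(i\delta)-g(i\delta)|+\pi\delta\im g(i\delta).
\]
The function $\delta\im g(i\delta)$ is continuous, with limits $0$ and $d$ at $0$ and $\infty$. Choose $\delta$ such that it equals $C_0L$. Apply Proposition \ref{key} to $\A-i\delta\I$ and $b(i\delta)$, with $\beta=-\im b(i\delta)$. Then $\Lambda=C_0L$, $\beta/\delta\le1/\Lambda\le1$, and $|u_k|/\rho_k=\delta|\hat g(i\delta)-g(i\delta)|$. In view of \eqref{ident}, this proves \eqref{tail}.

As $\eta\downarrow0$, $Z_n(x+i\eta,t)$ tends to $-\frac\pi2(G_{n,t}(x)+G_{n,t}(x-))$. Taking one-sided limits in $x$ afterwards and using Fatou's lemma, we see that $G_{n,t}(x)$ and $G_{n,t}(x-)$ also satisfy \eqref{tail}. The measure $pF_{k/n}^{y_n,H_n}$ has mass at most $k$ on $(0,\infty)$. Hence there is a nonrandom set of at most $k+1$ points, including $0$, whose complementary intervals have mass at most one. By monotonicity, $\sup_x|G_{n,k/n}(x)|$ exceeds the largest absolute one-sided value at these points by at most one. A union bound over the points and over $k$ gives
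\[
\PR\Big(\sup_{t,x}|G_{n,t}(x)|>1+C_1L\Big)\le Cn^Ce^{-L/2}.
\]
Replacing $L$ by $2L+C'\log n$ completes the proof. \qed

\subsection{Proof of Theorem \ref{thmZ}}\label{s45}

\subsubsection{The maximal inequality}

Let $\eta=\im z$. If $\eta<n^{-1/8}$, part (1) follows from \eqref{Z} and Theorem \ref{rigid}. So let $n^{-1/8}\le\eta\le1$, and put $q=2+\log(1/\eta)$ and $Z_k=Z_n(z,k/n)$. In the setting of \eqref{ident} choose
\[
\delta=n\eta/2,\qquad\beta=\max\{-\im b,\ \eta/(2+2y_n)\}.
\]
By Lemma \ref{det}(1), the conditions \eqref{hyp} hold, and
\[
\Lambda\gtrsim n\eta^4\ge\sqrt n,\qquad k\beta/\delta\lesssim\eta^{-2},\qquad\rho_j\le|b|/\delta\lesssim(n\eta^2)^{-1}.
\]
Let $U=|Z_k|+\max_j|u_j|/\rho_j$. Since $u_j=\tr\bR_j-\tr\bR_0$, we have $U\le(\pi+2)p$. Proposition \ref{key} gives $\PR(U>2L)\le e^{Cq-L/2}$ for $1\le L\le c\sqrt n$. As $q\le2+\log n$, it follows that $\|U\|_q\lesssim q+n\exp(-c\sqrt n/(2q))\lesssim q$. Thus, uniformly in $k$,
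\begin{equation}\label{mom}
\|Z_k\|_q\lesssim q,\qquad\max_{j\le k}\|u_j\|_q\lesssim(n\eta^4)^{-1}.
\end{equation}

We now let $k$ vary. Write $\bR^{(k)}$ and $u^{(k)}$ for the terminal values $\bR_k$ and $u_k$, and put $\eps^{(k)}=\x_{k+1}^\star\bR^{(k)}\x_{k+1}-\tr\bR^{(k)}$. By \eqref{rankone} and Lemma \ref{det}(3),
\begin{equation}\label{forward}
\Delta_k:=Z_{k+1}-Z_k=\arg\big(1+u^{(k)}+\eps^{(k)}\big)+O\big((n\eta^2)^{-1}\big),
\end{equation}
with a nonrandom error. Let $\Xi_k=|u^{(k)}|+(n\eta^4)^{-1}$. Since $\|\bR^{(k)}\|_F^2\lesssim(n\eta^4)^{-1}$, \eqref{arg} gives
\begin{equation}\label{forward2}
|\Delta_k|\lesssim1,\qquad|\E_k\Delta_k|+\E_k\Delta_k^2\lesssim\Xi_k .
\end{equation}
(If $|u^{(k)}|>1$, the second bound follows from the first.)

Split $\{0,\ldots,n\}$ into $O(\eta^{-4})$ blocks $J$ of at most $\lceil n\eta^4\rceil$ consecutive integers, and let $k_J=\min J$. By \eqref{expo} and \eqref{forward2}, the sequences $\exp\{\pm(Z_k-Z_{k_J})-C\sum_{k_J\le l<k}\Xi_l\}$, $k\ge k_J$, are supermartingales. Hence
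\[
\PR\Big(\max_{k\in J}|Z_k-Z_{k_J}|>L+C\sum_{l\in J}\Xi_l\Big)\le2e^{-L},\qquad L>0 .
\]
By \eqref{mom}, $\|\sum_{l\in J}\Xi_l\|_q\lesssim1$, and therefore $\|\max_{k\in J}|Z_k|\|_q\lesssim q$. Summing $q$th moments over the blocks yields $\E\max_k|Z_k|\lesssim\eta^{-4/q}q\lesssim q$. This proves part (1).

\subsubsection{Asymptotic tightness}

From now on the spectral parameters are fixed, constants may depend on them, and $n$ is large. By \eqref{mom}, $\E\Xi_k^2\lesssim n^{-2}$. From \eqref{forward}, \eqref{arg} and Lemma \ref{lemlind},
\[
\sum_k\E\Delta_k^4\lesssim\sum_k\big(\E\Xi_k^2+\E\chi(\eps^{(k)})\big)\to0 .
\]
Split $\{0,\ldots,n-1\}$ into $m$ blocks of at most $2n/m$ consecutive integers. On each block $J$, \eqref{forward2} gives $\E(\sum_{k\in J}|\E_k\Delta_k|)^2\lesssim m^{-2}$. The Burkholder--Rosenthal inequality \citep[Section 2.4]{HH} gives
\[
\E\max_{k\in J}\Big|\sum_{l\in J,\,l\le k}(\Delta_l-\E_l\Delta_l)\Big|^4\lesssim m^{-2}+\sum_{l\in J}\E\Delta_l^4 .
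\]
Thus the probability that some partial sum of the $\Delta_l$ within some block exceeds $\eps$ in absolute value is at most $C_\eps(m^{-1}+o(1))$. Letting $n\to\infty$ and then $m\to\infty$ shows that $Z_n(z,\cdot)$ is asymptotically uniformly equicontinuous in probability. Since $Z_n(z,0)=0$, it is asymptotically tight, and all limits have continuous paths.

\subsubsection{Finite-dimensional distributions}

\textbf{Step 1:} \textit{Linearization.} Fix $(z,t)$ with $t>0$, and use the notation of Section \ref{s43} in the form \eqref{Rp}. By \eqref{mom} and \eqref{Q}, uniformly in $j$,
\[
\|\bR_j\|+\|\bS_j\|\lesssim n^{-1},\qquad\|w_j\|_2\lesssim n^{-1},\qquad\|\eps_j\|_2\lesssim n^{-1/2}.
\]
Lemma \ref{lemlind} gives $\sum_j\E\chi(\eps_j)\to0$, so the martingale differences $\eps_j$ satisfy Lindeberg's condition. By the Cauchy--Schwarz inequality, $\sum_j\E(|\eps_j|^2\wedge|\eps_j|^3)\to0$. Splitting at $|\eps_j|=1$ also shows that $\sum_j(\eps_j^2-\E_{j-1}\eps_j^2)\to0$ in $L^1$. Inserting the last bound of \eqref{arg} into \eqref{tele}, we obtain
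\begin{equation}\label{lin}
Z_n(z,t)=\im\sum_{j=1}^{\ntn}\Big(\eps_j-\frac12\E_{j-1}\eps_j^2+\frac12\tr\bS_j^2\Big)+o_\PR(1).
\end{equation}
Let primes refer to a second pair $(z',t')$. We allow $\im z'<0$, in which case all quantities are the adjoints of those at $\overline{z'}$. In the real case $\bS_j$ is symmetric. In both cases, expanding the product therefore gives
\begin{equation}\label{covid}
\E_{j-1}\eps_j\eps_j'=\varsigma\tr\bS_j\bS_j'+\sum_i\kappa_{ij}(\bS_j)_{ii}(\bS_j')_{ii},\qquad j\le n(t\wedge t').
\end{equation}

\medskip\noindent\textbf{Step 2:} \textit{The diagonal term.} Let $\su$ be the solution of \eqref{MPeq} for $(t_n,y_n,H_n)$. It stays in a compact subset of $\C^+$, because the corresponding distributions have bounded means. By uniqueness, $\su\to\su_t(z)$. Hence
\begin{equation}\label{R0}
\|n\bR_0-r_{z,t}(\T_n)\|\to0 .
\end{equation}
For $c\ge0$ and $\B\ge0$, the matrix $z^{-1}(\B+cb\T_n-z\I)=\B/z-c\su\T_n-\I$ has nonpositive imaginary part. Thus $\im(z\,\x_j^\star\bS_j\x_j/b)\ge0$, and
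\begin{equation}\label{denom}
|1+w_j+\eps_j|\ge|b|\,(\im z)/|z|\gtrsim1 .
\end{equation}
By \eqref{rec},
\begin{equation}\label{incr}
\bR_j-\bR_{j-1}=-\bS_j(\x_j\x_j^\star-\I)\bS_j+\mathbf E_j,\qquad\mathbf E_j=\frac{w_j+\eps_j}{1+w_j+\eps_j}\bS_j\x_j\x_j^\star\bS_j-\bR_{j-1}\bS_j^2 .
\end{equation}
By \eqref{denom} and the Cauchy--Schwarz inequality, the trace norm of $\mathbf E_j$ has expectation $O(n^{-3/2})$. Each diagonal entry of $\bS_j(\x_j\x_j^\star-\I)\bS_j$ is a martingale difference with $L^2$-norm $O(n^{-2})$, by \eqref{Q}. Summing over the steps gives $\sum_i\E|(\bS_j-\bR_0)_{ii}|\lesssim n^{-1/2}$, uniformly in $j$. With \eqref{R0} and (c), we conclude that
\begin{equation}\label{lim1}
\sum_{j\le n(t\wedge t')}\sum_i\kappa_{ij}(\bS_j)_{ii}(\bS_j')_{ii}\to\Gamma_{t\wedge t'}(r_{z,t},r_{z',t'})\quad\text{in }L^1 .
\end{equation}

\medskip\noindent\textbf{Step 3:} \textit{The trace term.} The variables $h_j=n\tr\bR_j\bR_j'$ are uniformly bounded, and $h_0\to a:=y\int r_{z,t}r_{z',t'}\,dH$. By \eqref{incr} and \eqref{Q}, both $n\tr[(\bR_j-\bR_{j-1})\bR_{j-1}']$ and its counterpart with the primes exchanged have $L^1$-norm $O(n^{-3/2})$.

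By \eqref{rec}, $\bR_j-\bR_{j-1}$ is the sum of the matrix $\bR_j-\bS_j$, of rank at most one and norm $O(n^{-1})$, and a matrix of norm $O(n^{-2})$. Hence
\[
n^2\tr\big[(\bR_j-\bR_{j-1})(\bR_j'-\bR_{j-1}')\big]=\frac{(n\x_j^\star\bS_j\bS_j'\x_j)(n\x_j^\star\bS_j'\bS_j\x_j)}{(1+w_j+\eps_j)(1+w_j'+\eps_j')}+O(n^{-1}).
\]
Each factor in the numerator is within $O(n^{-1/2})$ of $h_{j-1}$ in $L^2$. The reciprocals of the factors in the denominator are bounded, and they are within $O(n^{-1/2})$ of $1$ in $L^2$. Therefore
\[
\E\big|h_j-h_{j-1}-h_{j-1}^2/n\big|\lesssim n^{-3/2}.
\]
By Lemma \ref{det}(2), $(t\wedge t')|a|<1$; this is trivial if $H=\delta_0$. So the sequence $a/(1-ja/n)$, $j\le n(t\wedge t')$, is bounded, and it satisfies the same recursion with error $O(n^{-2})$. The discrete Gronwall inequality gives $\max_j\E|h_j-a/(1-ja/n)|\to0$. Since $\tr\bS_j\bS_j'=h_{j-1}/n+O(n^{-2})$,
\begin{equation}\label{lim2}
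\sum_{j\le n(t\wedge t')}\tr\bS_j\bS_j'\to\int_0^{t\wedge t'}\frac a{1-sa}\,ds=-\log\big(1-(t\wedge t')a\big)\quad\text{in }L^1 .
\end{equation}

By \eqref{covid}, \eqref{lim1} and \eqref{lim2}, $\sum_j\E_{j-1}\eps_j\eps_j'\to\sigma_{t,t'}(z,z')$ in probability, and the last two terms in \eqref{lin} contribute $\im\mu_t(z)+o_\PR(1)$. Note that $\im\eps\,\im\eps'=\frac12\re(\eps\overline{\eps'}-\eps\eps')$. We apply the martingale central limit theorem \citep[Corollary 3.1]{HH} to real linear combinations of the differences $I\{j\le nt\}\im\eps_j$ for finitely many pairs $(z,t)$. This gives the asserted finite-dimensional limits and completes the proof of Theorem \ref{thmZ}. \qed

\section{Proof of Theorem \ref{sharp}}

\subsection{Necessity of the Dini condition}

Consider the Banach space of absolutely continuous $f$ with $f(0)=0$ and finite norm $\|f\|_\omega=\|f'\|_{L^1}+\sup_{0<u\le1}\omega_f(u)/\omega(u)$. Suppose that $M_n(f)=\sup_t|X_n(f,t)|$ is bounded in probability for every such $f$. The closed sets $\{f:\sup_n\PR(M_n(f)>m)\le1/16\}$, $m\ge1$, cover the space. By Baire's theorem one of them contains a ball. Hence there is a $C$ with $\PR(M_n(f)>C\|f\|_\omega)\le1/8$ for all $n$ and $f$.

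Put $\omega_N(u)=\omega(u)\wedge Nu$ and $f_N(x)=\omega_N((x-2)_+\wedge1)$. The derivative of $f_N$ is nonincreasing on $(2,\infty)$, so $\omega_{f_N}=2\omega_N$ on $[0,1]$. Thus $f_N\in\F$ and $\sup_N\|f_N\|_\omega<\infty$. By Theorem \ref{main}, $\PR(\sup_t|X(f_N,t)|>C')\le1/8$ for all $N$. Let $\bar X_N(t)=X(f_N,t)-\E X(f_N,t)$. We subtract an independent copy and use that the mean of a Gaussian seminorm is at most a universal multiple of its median \citep[Section 3.1]{LT}. This gives
\begin{equation}\label{bounded}
\sup_N\E\sup_t|\bar X_N(t)|<\infty .
\end{equation}

To contradict this, we compare $\bar X_N$ with a lacunary series, a classical device for Gaussian processes. Let $t\in[1/2,1]$, $F(\vartheta)=f_N(t+1+2\sqrt t\cos\vartheta)$ and $c_m=c_m(f_N,t)$. The argument of $f_N$ equals $2$ at a point $\vartheta_t\in[1.2,\pi/2]$. If $0<u\le1$ and $\vartheta\in[\vartheta_t,\vartheta_t+u/2]$, then $F(\vartheta)=0$ and $F(\vartheta-u)\ge\omega_N(u/3)\ge\omega_N(u)/3$. Parseval's identity for $F-F(\cdot-u)$ gives
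\[
u\,\omega_N(u)^2\lesssim\sum_{m\ge1}c_m^2\,(1\wedge m^2u^2).
\]
Put $a_l=\omega_N(4^{-l})$ and $h=|t-t'|$, where $t'\in[1/2,1]$. Then, with absolute constants,
\begin{align*}
\sum_{l\ge0}a_l^2(1\wedge16^lh^2)&\lesssim\sum_{m\ge1}c_m^2\sum_{l\ge0}(4^l\wedge m^24^{-l})(1\wedge16^lh^2)\\
&\lesssim\sum_{m\ge1}m(1\wedge mh)c_m^2\lesssim\E|\bar X_N(t)-\bar X_N(t')|^2 .
\end{align*}
For the last step, Corollary \ref{white} shows that the right-hand side is at least $2\sum_mm(1-\varrho^m)c_m^2$, and $\varrho\le e^{-h/2}$.

Let $Y(t)=\sum_{l\ge3}a_l\xi_l\cos(4^lt)$ with independent standard normal $\xi_l$. The Sudakov--Fernique inequality \citep[Section 3.3]{LT} gives $\E\sup Y\lesssim\E\sup\bar X_N$, with suprema over $[1/2,1]$. For either sign, every closed interval of length $\frac{2\pi}34^{1-l}$ contains a closed interval of length $\frac{2\pi}34^{-l}$ on which $\pm\cos(4^lt)\ge1/2$. Choosing nested intervals, we get $\sup Y\ge\frac12\sum_{l\ge3}a_l|\xi_l|$. Thus $\E\sup\bar X_N\gtrsim\sum_{l\ge3}\omega_N(4^{-l})$. As $N\to\infty$, this sum tends to $\sum_{l\ge3}\omega(4^{-l})=\infty$, contradicting \eqref{bounded}. So $M_n(f)$ is not bounded in probability for some $f$, and a multiple of $f$ proves part (1). \qed

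\subsection{Failure in H\"older classes}

A spike produces a component of width $O(n^{-1/2})$ in the support of the centering measure, and the sample eigenvalue misses this component with positive probability. We use almost $\sqrt n$ spikes.

\medskip\noindent\textbf{Step 1:} \textit{Construction.} Fix $\gamma\in(\alpha/2,1/2)$. For $n=2^l$ with $l$ large, let $d=\lfloor n^\gamma\rfloor$ and $p=n+d$. Let $\tau_1<\cdots<\tau_d$ divide $[3+\frac1{l+1},3+\frac1l]$ into $d+1$ parts of equal length $h$, so that $h\sqrt n/\log n\to\infty$. Put $\T_n=\diag(\tau_1,\ldots,\tau_d,1,\ldots,1)$. For all other $n$ take $p=n$ and $\T_n=\I$.

Let $\psi_0(a)=a^2/(a-1)$, which satisfies $\psi_0'>0.7$ on $[2.9,4.1]$. Let $\varphi\ge0$ be smooth, supported in $[16,19]$ and equal to one on $[17,18]$. Define
\[
f(\psi_0(a))=\sum_{n=2^l}\sum_{i=1}^dn^{-\alpha/2}\varphi\big(\sqrt n(a-\tau_i)\big),\qquad a\in[3,4],
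\]
where $d$ and the $\tau_i$ depend on $n$, and let $f=0$ outside $\psi_0([3,4])$. The summands have disjoint supports and uniformly bounded $C^\alpha$-norms, so $f\in C^\alpha$. From now on $n=2^l$.

\medskip\noindent\textbf{Step 2:} \textit{The centering vanishes.} Put $\psi(a)=\psi_0(a)+\frac an\sum_{i\le d}\tau_i/(a-\tau_i)$. By \cite{SC}, if $a\neq0$ is not an eigenvalue of $\T_n$ and $\psi'(a)>0$, then $\psi(a)$ lies outside the support of $\underline F_1$, computed from $(y_n,H_n)$. If $a\in[2.9,4.1]$ has distance at least $8/\sqrt n$ from all $\tau_i$, then for large $n$
\[
|\psi'(a)-\psi_0'(a)|\le\tfrac14+o(1),\qquad|\psi(a)-\psi_0(a)|\le3/\sqrt n .
\]
By the intermediate value theorem, $\psi_0(a)$ lies outside the support whenever $a\in[3,4]$ has distance at least $16/\sqrt n$ from all $\tau_i$. Hence $\int f\,dF_1^{y_n,H_n}=0$. It follows that $X_n(f,1)\ge n^{-\alpha/2}N$, where $N$ counts the $i\le d$ for which $\B_{n,1}$ has an eigenvalue in $\psi_0(\tau_i+[17,18]/\sqrt n)$.

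\medskip\noindent\textbf{Step 3:} \textit{The sample eigenvalues.} Let $\mathbf X_1$ consist of the first $d$ rows of $(x_{ij})$, and $\mathbf X_0$ of the other $n$ rows. Put $\B_0=\mathbf X_0^\top\mathbf X_0/n$ and $\mathbf C_a=(\psi_0(a)\I-\B_0)^{-1}$. The Mar\v{c}enko--Pastur law with ratio one has Stieltjes transform $-1/a$ at $\psi_0(a)$. Since $\|\B_0\|\to4$ in probability, Theorem \ref{rigid} shows that, with probability tending to one,
\[
\|\B_0\|\le4.2,\qquad\sup_{a\in[3,4]}|\tr\mathbf C_a-n/a|\le n^{1/4}.
\]
Condition on such an $\mathbf X_0$. The estimates below are uniform in $\mathbf X_0$ and $i$. The nonzero eigenvalues of $\B_{n,1}$ are those of $\B_0+\mathbf X_1^\top\diag(\tau_j)\mathbf X_1/n$. By Sylvester's law of inertia, the number of eigenvalues above $\psi_0(a)$ equals the number of positive eigenvalues of
\begin{equation}\label{inertia}
\diag(a^{-1}-\tau_j^{-1})+n^{-1/2}\mathbf V(a),\qquad\mathbf V(a)=\sqrt n\big(\mathbf X_1\mathbf C_a\mathbf X_1^\top/n-\I/a\big).
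\end{equation}
The entries of $\mathbf V(a)$ have bounded second moments.

Take $a=\tau_i+c/\sqrt n$ with $c\in\{17,18\}$, and let $\delta_j=|a^{-1}-\tau_j^{-1}|$. Then $\delta_i^{-1}=a\tau_i\sqrt n/c$ and $\sum_{j\neq i}\delta_j^{-1}\lesssim h^{-1}\log n=o(\sqrt n)$. Hence
\[
\sum_{(j,j')\neq(i,i)}\frac{\E V_{jj'}(a)^2}{n\delta_j\delta_{j'}}\to0 .
\]
Also $V_{ii}(a)=V_{ii}(\tau_i)+o_\PR(1)$, because $\|\mathbf C_a-\mathbf C_{\tau_i}\|\lesssim n^{-1/2}$. Multiply the matrix \eqref{inertia} on both sides by $\diag(\delta_j^{-1/2})$. Up to an error of norm $o_\PR(1)$, the result is diagonal, with entries $\operatorname{sign}(\tau_j-\tau_i)$ for $j\neq i$ and $-1+\tau_i^2V_{ii}(\tau_i)/c$ for $j=i$.

By the Berry--Esseen theorem, $V_{ii}(\tau_i)$ is asymptotically centered normal, with variance $2n^{-1}\tr\mathbf C_{\tau_i}^2$ between two positive constants. So $\tau_i^2V_{ii}(\tau_i)\in[17.25,17.75]$ with probability bounded away from zero. On this event, apart from probability $o(1)$, the counts for $c=17$ and $c=18$ differ by one. Thus $\E N\ge c_0d$ for some $c_0>0$. Since $N\le d$, we get $\PR(N\ge c_0d/2)\ge c_0/2$. As $dn^{-\alpha/2}\to\infty$, part (2) follows. \qed

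\section{Proof of Theorem \ref{john}}

We may assume $\sigma^2=1$. Let $k=\ntn\ge1$ and $f_m(x)=x^m$, and write $X_m=X_n(f_m,t)$. Then $\tr\B_{n,t}=ky_n+X_1$ and $\tr\B_{n,t}^2=ky_n(t_n+y_n)+X_2$, which gives
\[
V_{n,t}=\frac{y_nX_2-(t_n+y_n)(2y_n+X_1/k)X_1}{2(y_n+X_1/k)^2}.
\]
Since $\E X_1^2\lesssim k/n$, we have $\E\max_k(X_1/k)^2\lesssim(\log n)/n$. By Corollary \ref{local} with $t_0=0$, the process $V_{n,t}$ converges to $X(f_2-2(t+y)f_1,t)/(2y)$. For the function $f_2-2(t+y)f_1$, the only nonzero coefficient $c_m(\cdot,t)$ with $m\ge1$ is $c_2=ty$. By Corollary \ref{white}, the limit has mean $(1+\kappa)t/2$ and covariance $\varrho^2tt'=(t\wedge t')^2$. \qed

\begin{small}
\setlength{\bibsep}{1pt}
\end{small}

\appendix

\section{Proofs of the auxiliary lemmas}\label{appA}

\subsection{Proof of Lemma \ref{det}}

The equation in (1) is \eqref{MPeq}. We have $b=1-\int\lambda(\lambda-z)^{-1}d\underline F_t(\lambda)$ and $0<\int\lambda\,d\underline F_t\le y$. This gives $\im b<0$ and $|b-1|\le y/\eta$. Then $|tb\lambda-z|\ge\eta$, so $|b^{-1}-1|\le y/\eta$.

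Note that $r_{z,t}(\lambda)=b\lambda/(tb\lambda-z)$. Put $\beta_0=-\im b$ and $J=y\int|r_{z,t}|^2dH>0$. Taking imaginary parts in (1) and using $\lambda\ge\lambda^2$,
\[
\beta_0=|b|^2y\int\frac{\lambda(t\beta_0\lambda+\eta)}{|tb\lambda-z|^2}\,dH\ge(t\beta_0+\eta)J .
\]
This proves (2), and also $J/(1-tJ)\le\beta_0/\eta\le y/\eta^2$.

By (1), the right-hand side of the formula for $\Phi$ has vanishing partial derivative in $b$. Both sides therefore have $z$-derivative $-y\int(tb\lambda-z)^{-1}dH$. Their difference tends to zero as $z\to i\infty$, which proves the formula. By (2), the implicit function theorem applies to the equation in (1), and it gives
\[
\partial_t\log b=\frac{y\int r_{z,t}^2\,dH}{1-ty\int r_{z,t}^2\,dH},\qquad|\partial_t\log b|\le\frac J{1-tJ}\le\frac y{\eta^2}.
\]
Finally, $\Phi'(t)=(1-b)+(b-1-\log b)=-\log b$. \qed

\subsection{Proof of Lemma \ref{lemlind}}

Condition on $\x_1,\ldots,\x_{j-1}$ and fix $\eps>0$. Write $\x_j^\star\M_j\x_j-\tr\M_j=Q_1+Q_2+Q_3$. Here $Q_1$ is the off-diagonal part, and $Q_2$ and $Q_3$ are the centered diagonal parts formed with $|x_{ij}|^2I\{|x_{ij}|\le\eps\sqrt n\}$ and $|x_{ij}|^2I\{|x_{ij}|>\eps\sqrt n\}$, respectively.

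Burkholder's inequality, applied twice to each triangular half of $Q_1$, gives $\E|Q_1|^4\lesssim\|\M_j\|_F^4\lesssim n^{-2}$. Expanding the moments of the diagonal parts gives
\[
\E|Q_2|^4\lesssim n^{-2}+\eps^4n^{-1},\qquad\E|Q_3|^2\lesssim n^{-2}\sum_i\E\big[|x_{ij}|^4I\{|x_{ij}|>\eps\sqrt n\}\big].
\]
Since $\chi(Q_1+Q_2+Q_3)\lesssim|Q_1|^4+|Q_2|^4+|Q_3|^2$, \eqref{lind} shows that the sum in the lemma has limit superior $O(\eps^4)$. Let $\eps\downarrow0$. \qed

\section{Proofs of the corollaries}\label{appB}

\subsection{Proof of Corollary \ref{local}}

Under (a), for fixed $t>0$, the spectrum of $n^{-1}\sum_{j\le nt}\x_j\x_j^\star$ lies in any given neighbourhood of $[(\sqrt t-\sqrt y)_+^2,(\sqrt t+\sqrt y)^2]$ with probability tending to one \citep[Section 9.7.1 and (9.7.8), (9.7.9)]{BS}. We have $0\le\B_{n,t_0}\le\B_{n,t}\le\B_{n,1}$ for $t\in[t_0,1]$. So, with probability tending to one, all these matrices have their spectra in a given neighbourhood of \eqref{interval}. The support of $F_t^{y_n,H_n}$ is contained in $[\lambda_{\min}(\T_n)(\sqrt t-\sqrt{y_n})_+^2,\lambda_{\max}(\T_n)(\sqrt t+\sqrt{y_n})^2]$. For large $n$, the centering measures are thus supported in this neighbourhood as well. We may therefore replace each $f_i$ by the corresponding element of $\F$ and apply Theorem \ref{main}. \qed

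\subsection{Proof of Corollary \ref{white}}

Put $\xi=-\sqrt{ty}\,r_{z,t}(1)$. Then $|\xi|<1$ by Lemma \ref{det}(2), and \eqref{MPeq} becomes $z=t+y+\sqrt{ty}(\xi+\xi^{-1})$. Hence
\[
z-\big(t+y+2\sqrt{ty}\cos\vartheta\big)=\sqrt{ty}\,\xi^{-1}(1-\xi e^{i\vartheta})(1-\xi e^{-i\vartheta}),
\]
which gives $c_m(\phi_z,t)=-\im(\xi^m)/m$ for $m\ge1$. With $\xi'$ defined from $(z',t')$,
\[
\mu_t(z)=\frac{\varsigma-1}2\log(1-\xi^2)-\frac\kappa2\xi^2,\qquad\sigma_{t,t'}(z,z')=-\varsigma\log(1-\varrho\xi\xi')+\kappa\varrho\xi\xi' .
\]
Expanding the logarithms in Theorem \ref{thmZ}(2) proves the covariance formula on $\F_0$. It also gives $\E X(f,t)=(\varsigma-1)\sum_{m\ge1}c_{2m}(f,t)+\kappa c_2(f,t)$ on $\F_0$. Evaluating the cosine series at $\vartheta=0$ and $\vartheta=\pi$ turns this into the stated mean.

The stated mean and each $c_m(\cdot,t)$, $m\ge1$, are continuous with respect to $\|f'\|_{L^1}$. By \eqref{maxf}, applied to Gaussian entries, $\sum_{m\ge1}mc_m(f,t)^2\lesssim\|f\|_\F^2$ on $\F_0$, and by Fatou's lemma this holds on $\F$. Both formulas therefore extend from the dense subspace $\F_0$ to $\F$. \qed

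\end{document}
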